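\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof of log-concavity in hyperbolic space]{A short proof of log-concavity and level set curvature estimates in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang and Zhou proved that the first Dirichlet eigenfunction of a bounded smooth horo-convex domain in $\HH^n$ is strictly log-concave, and they bounded the curvature of its level sets from below. We give a short, self-contained proof of these results. All dimensions $n\geq3$ are handled by one strong minimum principle, for a function that is defined even where the Hessian degenerates. In dimension two the estimate comes from the Gauss equation of an adapted frame. The domain is deformed to a ball by Minkowski addition in the Poincar\'e model.
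\end{abstract}

\maketitle

\section{Introduction}

How much of the convexity of a domain is passed on to its ground state? We consider this question for a bounded smooth domain $\Omega$ and the solution of
\begin{equation}\label{eq:u}
\Delta u=-\lambda u\quad\text{and}\quad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
\end{equation}

For convex domains in $\mathbb{R}^n$, the concavity of $\log u$ is a theorem of Brascamp and Lieb \cite{BL}. Later proofs use auxiliary functions, as in Acker, Payne and Philippin \cite{APP} and Ma, Shi and Ye \cite{MSY}, or deform the domain to a ball, as in Caffarelli and Friedman \cite{CF} and Singer, Wong, Yau and Yau \cite{SWYY}. Lee and Wang \cite{LW} carried the deformation method over to the sphere.

In hyperbolic space convexity is not enough, by an example of Shih \cite{Shih}. One therefore assumes that $\Omega\subset\HH^n$ is \emph{horo-convex}, that is, the principal curvatures of $\partial\Omega$ are at least $1$. It is \emph{strictly horo-convex} if they exceed $1$. Wei and Xiao \cite{WX} obtained log-concavity for horo-convex domains of small diameter. Dai, Ennis, Nguyen and Wei \cite{DENW} obtained it for all horo-convex domains in $\HH^2$, together with horo-convexity of the level curves. Zhang and Zhou \cite{ZZ} then settled every dimension and found the curvature bounds below. The purpose of this paper is to simplify their proof.

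Throughout, $\Omega\subset\HH^n$ is bounded, smooth and connected, $u$ solves \eqref{eq:u}, $v=-\log u$, and $\Sigma_t=\{u=t\}$ for $0<t<\max u$. The principal curvatures of $\Sigma_t$ or $\partial\Omega$ with respect to the outward normal are $\kappa_1\leq\dots\leq\kappa_{n-1}$, and $K$ is their product.

\begin{theorem}\label{thm:2}
If $\Omega\subset\HH^2$ is horo-convex, then $\nabla^2v>0$ in $\Omega$, and on every $\Sigma_t$,
\[K\geq\min_{\partial\Omega}\kappa_1.\]
In particular, if $\Omega$ is strictly horo-convex, so is every $\Sigma_t$.
\end{theorem}

\begin{theorem}\label{thm:n}
If $\Omega\subset\HH^n$ is horo-convex and $n\geq3$, then $\nabla^2v>0$ in $\Omega$, and every $\Sigma_t$ satisfies $\kappa_1\kappa_2>1$ and $K>1$. For $n=3$ it also satisfies
\[K\geq\min_{\partial\Omega}(\kappa_1\kappa_2).\]
\end{theorem}

These statements contain Theorems 1.1 and 1.3 and Corollaries 1.2 and 1.4 of \cite{ZZ}, where the curvature bounds are stated for strictly horo-convex domains.

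We outline the argument. The proof in \cite{ZZ} differentiates a function of $\nabla v$ and $(\nabla^2v)^{-1}$ twice, in three long calculations for $n=2$, $n=3$ and $n\geq4$. It then excludes degenerate Hessians rank by rank, and it deforms the domain by the curvature flow of Hu, Li and Wei \cite{HLW}. For $n\geq3$ we work instead with the inequality
\begin{equation}\label{eq:key}
\nabla^2v(a,a)+\nabla^2v(b,b)>2c\,|a\wedge b\wedge\nabla v|\qquad\text{for all }(a,b)\neq(0,0).
\end{equation}
Taking $b=0$ gives strict log-concavity, and taking $a,b$ along principal directions gives $\kappa_1\kappa_2>c^2$. No inverse appears in \eqref{eq:key}. For a suitable extension of $a$ and $b$, the third derivatives of $v$ enter its Laplacian only through commutators, so there are no squares to complete. For $n=2$ we read off the maximum principle from the Gauss equation. The flow is replaced by an explicit family of domains.

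Several ideas come from earlier work. Inequality \eqref{eq:key} is a reformulation of a bound on the $2\times2$ minors of $\nabla^2v$ that is used in \cite[Section 5.2]{ZZ} to exclude degeneration. The cyclic sum and the final factorization in Proposition \ref{prop:n} are adapted from \cite[Section 5]{ZZ}. The two-dimensional quantity was introduced in \cite{DENW}. Its maximum principle and the exclusion of rank one are due to \cite{ZZ}, and only our derivation of the former is new. Prescribing the derivatives of the test vectors is Andrews' refinement \cite{And} of Hamilton's tensor maximum principle \cite{Ham}. For $n=3$, a condition related to \eqref{eq:key} occurs in the work of Fels \cite{Fels} on invariant plurisubharmonic functions. No result of these papers is assumed below.

Section \ref{sec:pre} sets up the continuity argument. Theorem \ref{thm:2} is proved in Section \ref{sec:2}, and Theorem \ref{thm:n} in Section \ref{sec:n}. These two sections are independent of each other.

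\section{Preliminaries}\label{sec:pre}

\subsection{Hyperbolic geometry}

Write $p=\nabla v$ and $H=\nabla^2v$; we also regard $H$ as an endomorphism. In an orthonormal frame, $v_i$ and $v_{ij}$ are the components of $p$ and $H$, and $v_{ijk}=(\nabla_{e_k}H)(e_i,e_j)$. Equation \eqref{eq:u} becomes
\begin{equation}\label{eq:v}
\Delta v=\lambda+|p|^2.
\end{equation}
In curvature $-1$ the Ricci identities give
\begin{gather}
v_{ijk}-v_{ikj}=\delta_{ij}v_k-\delta_{ik}v_j,\label{eq:ricci}\\
\Delta p=\nabla\Delta v-(n-1)p,\qquad \Delta H=\nabla^2\Delta v-2nH+2(\Delta v)g.\notag
\end{gather}
By \eqref{eq:ricci}, $\nabla^2|p|^2=2H^2+2\nabla_pH+2p\otimes p-2|p|^2g$. Hence the operator $L=\Delta-2\nabla_p$, acting on tensors, satisfies
\begin{equation}\label{eq:L}
Lp=-(n-1)p,\qquad \tfrac12LH=H^2+p\otimes p-nH+\lambda g.
\end{equation}

For $n=2$ we shall need McKean's bound \cite{McK} in the strict form
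\begin{equation}\label{eq:mckean}
\lambda>\tfrac14.
\end{equation}
To see it, let $r$ be the distance from a point outside $\bar\Omega$. The function $v-r/2$ has a minimum in $\Omega$. There $|p|=\frac12$ and $\lambda+\frac14=\Delta v\geq\frac12\coth r>\frac12$.

\subsection{Auxiliary functions}

Fix a constant $c\geq1$. We define a continuous function $m$ on $\Omega$, and a curvature $\gamma$ of convex hypersurfaces. For $n=2$, set
\[m=\min_{|a|=1}\big(|Ha|-c\,|a\wedge p|\big),\qquad\gamma=\kappa_1.\]
For $n\geq3$, set $Q(a,b)=H(a,a)+H(b,b)-2c\,|a\wedge b\wedge p|$ and
\[m=\min_{|a|^2+|b|^2=1}Q(a,b),\qquad\gamma=\sqrt{\kappa_1\kappa_2}.\]

\begin{lemma}\label{lem:meaning}
Let $\Omega$ be convex.
\begin{enumerate}
\item[(i)] If $m>0$ in $\Omega$, then $H>0$ in $\Omega$.
\item[(ii)] If $H>0$ and $m\geq0$ in $\Omega$, then every $\Sigma_t$ is smooth and strictly convex, with $\gamma\geq c$. If moreover $n\geq3$ and $m>0$, then $\gamma>c$.
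\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $n\geq3$ take $b=0$. For $n=2$, $H$ is invertible everywhere and nonnegative at a minimum point of $v$, so $H>0$ by connectedness.

(ii) The only critical point of the strictly convex function $v$ is its minimum. So $\Sigma_t$ is smooth, with second fundamental form $H/|p|$ on its tangent spaces. Let $\tau_i$ be orthonormal principal directions. For $n\geq3$,
\[Q\big(\kappa_1^{-1/2}\tau_1,\kappa_2^{-1/2}\tau_2\big)=2|p|(1-c/\gamma).\]
For $n=2$, the choice $a=H^{-1}\tau_1$ gives
\[1\geq c\,|p|\ip{H^{-1}\tau_1}{\tau_1}\geq c\,|p|/H(\tau_1,\tau_1)=c/\gamma.\qedhere\]
\end{proof}

\subsection{The ball case and the boundary estimate}

The next two lemmas are of a standard kind; compare \cite{WX,ZZ}.

\begin{lemma}\label{lem:ball}
On a geodesic ball of radius $R$, we have $m>0$ whenever $c<\coth R$.
\end{lemma}

\begin{proof}
Here $v$ is radial. At the center, $p=0$ and $H=\frac\lambda ng$. Elsewhere, \eqref{eq:v} and its derivative read
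\begin{align*}
\big(v'\sinh^{n-1}r\big)'&=\big(\lambda+(v')^2\big)\sinh^{n-1}r,\\
\big(u^2v''\sinh^{n-1}r\big)'&=(n-1)u^2v'\sinh^{n-3}r.
\end{align*}
Thus $v'>0$, and then $v''>0$. So $H$ has a positive radial eigenvalue and tangential eigenvalues $v'\coth r>c|p|$. Let $a^\top$ be the tangential part of $a$. For $a\neq0$ we get $|Ha|>c|p||a^\top|$ and $H(a,a)>c|p||a^\top|^2$. Since $|a\wedge p|=|p||a^\top|$ and $|a\wedge b\wedge p|\leq|p||a^\top||b^\top|$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:bdry}
Let $\Omega$ be horo-convex, and let $x\in\partial\Omega$ satisfy $\gamma(x)>c$. Let $u_j$ be first eigenfunctions of domains $\Omega_j$, with auxiliary functions $m_j$ for constants $c_j\to c$. Suppose that $x_j\in\Omega_j$, $x_j\to x$ and
\[(u_j,\nabla u_j,\nabla^2u_j)(x_j)\to(0,\nabla u(x),\nabla^2u(x)).\]
Then $m_j(x_j)>0$ for large $j$.
\end{lemma}

\begin{proof}
By Hopf's lemma $\nabla u(x)\neq0$. On $T_x\partial\Omega$ we have $-\nabla^2u=|\nabla u|\,\II$, where $\II>0$ is the second fundamental form. In the interior,
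\begin{equation}\label{eq:uH}
uH(a,a)=u^{-1}\ip{\nabla u}{a}^2-\nabla^2u(a,a),\qquad up=-\nabla u.
\end{equation}
Suppose that $m_j(x_j)\leq0$ along a subsequence.

Let $n\geq3$. We may assume that minimizing pairs $(a_j,b_j)$ converge to a pair $(a,b)\neq(0,0)$. Multiply $Q(a_j,b_j)\leq0$ by $u_j(x_j)$ and use \eqref{eq:uH}. The terms containing $u_j^{-1}$ are nonnegative and must stay bounded. So $a$ and $b$ are tangent to $\partial\Omega$, and
\[\II(a,a)+\II(b,b)\leq2c\,|a\wedge b|.\]
The left side is positive. It is also at least $2\gamma|a\wedge b|$, because $\II(a,a)\II(b,b)\geq\kappa_1\kappa_2|a\wedge b|^2$. This contradicts $\gamma(x)>c$.

For $n=2$ there are unit vectors $a_j$ with $H(a_j,a_j)\leq|Ha_j|\leq c_j|p|$ at $x_j$. The same limit gives $\kappa_1(x)\leq c$, again a contradiction.
\end{proof}

\subsection{Domain deformation}

Let $\Omega$ be horo-convex, and place it in the Poincar\'e ball $\{|x|<1\}$. In this paragraph and the next, norms and sums are Euclidean. Let $\nu$ be the Euclidean outward unit normal at $x\in\partial\Omega$. A Euclidean principal curvature $k$ corresponds to the hyperbolic principal curvature
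\[\kappa=\tfrac12(1-|x|^2)k+x\cdot\nu.\]
So $\kappa\geq1$ forces $k\geq2/(1+|x|)>1$. Thus $\bar\Omega$ is a Euclidean convex body with principal radii $\rho=1/k\in(0,1)$. Moreover,
\begin{equation}\label{eq:rho}
2\rho(\kappa-1)=(1-\rho)^2-|x-\rho\nu|^2,
\end{equation}
so that $\rho+|x-\rho\nu|\leq1$.

Now form the Minkowski combinations
\[\Omega_s=s\,\Omega+(1-s)\{|x|<\tfrac12\},\qquad0\leq s\leq1.\]
They are a smooth family of domains joining the geodesic ball $\Omega_0$ to $\Omega_1=\Omega$. The point of $\partial\Omega_s$ with normal $\nu$ is $x_s=sx+\frac{1-s}2\nu$, and its principal radii are $\rho_s=s\rho+\frac{1-s}2$. Hence, for $s<1$,
\[\rho_s+|x_s-\rho_s\nu|=s\big(\rho+|x-\rho\nu|\big)+\tfrac{1-s}2<1.\]
By \eqref{eq:rho}, $\Omega_s$ is strictly horo-convex for $s<1$.

Let $u_s=e^{-v_s}$ be the $L^2$-normalized first eigenfunction of $\Omega_s$. By simplicity of the first eigenvalue and the Schauder estimates, $u_s$, pulled back to a fixed domain, depends continuously on $s$ in $C^2$ up to the boundary. Fix $\theta\in[0,1)$, and let $m_s$ be the auxiliary function of $\Omega_s$ for the constant
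\[c_s=\Big(\min_{\partial\Omega_s}\gamma\Big)^\theta.\]
For $s<1$ we have $c_s<\min_{\partial\Omega_s}\gamma$, and also $c_s>1$ if $\theta>0$.

\begin{proposition}\label{prop:def}
There is $s\in(0,1]$ such that $\nabla^2v_s\geq0$, $m_s\geq0$ and $m_s\not\equiv0$ in $\Omega_s$, and such that $m_s$ has a zero in $\Omega_s$ if $s<1$.
\end{proposition}

\begin{proof}
Let $s$ be the infimum of the parameters for which the auxiliary function is not everywhere positive, with $s=1$ if there are none. If $s<1$, choose $s_j\to s$ and $x_j\to x\in\bar\Omega_s$ with $m_{s_j}(x_j)\leq0$. By Lemma \ref{lem:bdry}, $x$ is an interior point, so $m_s(x)\leq0$. Lemma \ref{lem:ball} now shows that $s>0$. Letting the parameter increase to $s$ and using Lemma \ref{lem:meaning}(i), we get $m_s\geq0$ and $\nabla^2v_s\geq0$.

Finally, $\gamma>c_s$ at some point of $\partial\Omega_s$. Any point will do if $\min\gamma>1$. Otherwise $c_s=1$, and we take a point of contact with a circumscribed geodesic sphere. Near this point $m_s>0$, by Lemma \ref{lem:bdry}.
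\end{proof}

\section{The two-dimensional case}\label{sec:2}

\subsection{A minimum principle}

\begin{proposition}\label{prop:2}
Let $n=2$, and suppose that $H\geq0$ and $m\geq0$ in $\Omega$. Then $H>0$ in $\Omega$. If $c>1$, then also $m>0$ in $\Omega$.
\end{proposition}

\begin{proof}
Put $T=\Delta v=\lambda+|p|^2$.

\textbf{Step 1.} Suppose that $He_2=0$ at $x_0$, for an orthonormal frame that is parallel along the geodesics from $x_0$. At $x_0$ we have $v_{11}=T$, and $m\geq0$ gives $v_1=0$. Since $v_{22}$ has a minimum there, $v_{221}=v_{222}=0$. Hence $v_{112}=e_2T=2H(p,e_2)=0$, and $v_{121}=-v_2$ by \eqref{eq:ricci}.

Along the geodesic $\exp(te_1)$, let $a=T(x_0)e_2+t\,v_2(x_0)e_1$. At $t=0$, both $Ha$ and $a\wedge p$ vanish, and their derivatives are
\[(Ha)'=T(v_{121}+v_2)e_1=0,\qquad(a\wedge p)'=(v_2^2-T^2)\,e_1\wedge e_2.\]
As $|a\wedge p|\leq|Ha|$, it follows that $T=|p|$. Then $\lambda=|p|-|p|^2\leq\frac14$, contrary to \eqref{eq:mckean}. So $H>0$.

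\textbf{Step 2.} Suppose that $c>1$ and $m(x_0)=0$. Then $p(x_0)\neq0$. Near $x_0$, take an orthonormal frame with $e_1=Hp/|Hp|$, so that $v_1>0$. Since $He_2\perp p$,
\[He_2=\mu\,(v_1e_2-v_2e_1),\qquad\text{where }\mu=v_{22}/v_1>0.\]
For every vector $a$ we have $\mu|a\wedge p|=|\ip{Ha}{e_2}|\leq|Ha|$, with equality for $a=H^{-1}e_2$. Therefore $\mu\geq c$ near $x_0$ and $\mu(x_0)=c$. We show that such a local minimum is impossible.

Let $D=e_1+ie_2$, $\omega_j=\ip{\nabla_{e_j}e_1}{e_2}$ and $\ell=\omega_2+i\omega_1$. Then $\nabla_DD=\bar\ell D$ and $\nabla_{\bar D}D=-\ell D$. So, on functions,
\[\Delta=\bar DD+\ell D=D\bar D+\bar\ell\bar D.\]
The Gauss equation $e_1\omega_2-e_2\omega_1+\omega_1^2+\omega_2^2=1$ takes the form
\begin{equation}\label{eq:gauss}
\re D\ell+|\ell|^2=1.
\end{equation}
Put $q=Dv=v_1+iv_2$. Since $H(D,D)=v_{11}-v_{22}+2iv_{12}=T-2\mu q$, we have
\begin{equation}\label{eq:q}
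Dq=T+(\bar\ell-2\mu)q,\qquad\bar Dq=T-\ell q,\qquad DT=\bar DT=2|Hp|.
\end{equation}
The two expressions for $\Delta q$ are thus
\begin{align*}
\Delta q&=\bar DT+(\bar D\bar\ell-2\bar D\mu)q+(\bar\ell-2\mu)\bar Dq+\ell Dq,\\
\Delta q&=DT-(D\ell)q-\ell Dq+\bar\ell\bar Dq.
\end{align*}
Subtracting them and using \eqref{eq:gauss} and \eqref{eq:q}, we find
\[\ell\,(T-\mu q)=\mu T-q+q\bar D\mu.\]
Let $h=T-\mu q=v_{11}+iv_{12}\neq0$ and $\sigma=q/h$. The last identity says that
\begin{equation}\label{eq:ell}
\ell=\mu+\sigma\,(\mu^2-1+\bar D\mu).
\end{equation}
Also $\re\sigma=(v_1v_{11}+v_2v_{12})/|h|^2=|Hp|/|h|^2>0$.

\textbf{Step 3.} At $x_0$ we have $D\mu=0$, $D\bar D\mu=\Delta\mu\geq0$ and $W:=\mu^2-1>0$. Substituting \eqref{eq:ell} into \eqref{eq:gauss} gives
\[(\re\sigma)\Delta\mu+W\big(\re D\sigma+1+2\mu\re\sigma+W|\sigma|^2\big)=0.\]
Hence
\begin{equation}\label{eq:upper}
\re D\sigma\leq-1-2\mu\re\sigma.
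\end{equation}
On the other hand, \eqref{eq:q} and \eqref{eq:ell} give $Dq=h(1+W|\sigma|^2)$ at $x_0$. Since $T/h=1+\mu\sigma$,
\[D\sigma=\frac{T\,Dq-q\,DT}{h^2}=(1+\mu\sigma)(1+W|\sigma|^2)-\frac{2q|Hp|}{h^2}.\]
The last term has modulus $2|q|\re\sigma$. From $|q|^2<T\leq|h|+\mu|q|$ we get $|q|<|\sigma|^{-1}+\mu$, and so $|q|\re\sigma<1+\mu\re\sigma$. Thus $\re D\sigma>-1-\mu\re\sigma$, which contradicts \eqref{eq:upper}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}

Fix $\theta\in(0,1)$ and take $s$ from Proposition \ref{prop:def}. If $s<1$, then $c_s>1$, and Proposition \ref{prop:2} shows that $m_s$ has no zero. Hence $s=1$. Proposition \ref{prop:2} now gives $\nabla^2v>0$ in $\Omega$, and Lemma \ref{lem:meaning}(ii) gives $K\geq(\min_{\partial\Omega}\kappa_1)^\theta$ on every $\Sigma_t$. Let $\theta\to1$. \qed

\section{The higher-dimensional case}\label{sec:n}

\subsection{A strong minimum principle}

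\begin{proposition}\label{prop:n}
Let $n\geq3$ and $c\geq1$, with $c=1$ if $n\geq4$. If $m\geq0$ in $\Omega$, then either $m\equiv0$ or $m>0$ in $\Omega$.
\end{proposition}

\begin{proof}
We claim that if $\psi$ is smooth and $m-\psi$ has a local minimum at $x_0$, then
\begin{equation}\label{eq:claim}
L\psi\leq(2m+4c|p|)\,m+4c|\nabla\psi|\qquad\text{at }x_0.
\end{equation}
After adding a constant, $\psi\leq m$ near $x_0$, with equality at $x_0$. Let $(a,b)$ be a pair at which the minimum $m(x_0)$ is attained.

\textbf{Case 1: $a\wedge b\wedge p=0$.} The definition of $m$ gives $H\geq mg$, and here $m=H(a,a)+H(b,b)$. So $m$ is an eigenvalue of $H$ at $x_0$. Choose an orthonormal frame, parallel along the geodesics from $x_0$, with $He_n=me_n$ at $x_0$. The function $f=v_{nn}-\psi$ is nonnegative and vanishes at $x_0$.

Let $i,j<n$ be distinct. Along the geodesic $\exp(te_j)$, for small $t$,
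\[f+t^2v_{ii}-2tv_j\geq Q(e_n,te_i)-\psi\geq(1+t^2)m-\psi\geq0,\]
with equality at $t=0$. The second derivative at $t=0$ gives $f_{jj}\geq4v_{jj}-2v_{ii}$. Take $i\equiv j+1$ modulo $n-1$, sum over $j<n$, and add $f_{nn}\geq0$. At $x_0$ this yields
\[Lf=\Delta f\geq2\sum_{j<n}v_{jj}=2(\lambda+|p|^2-m).\]
But \eqref{eq:L} gives $Lf\leq2(m^2+|p|^2-nm+\lambda)-L\psi$. Hence $L\psi\leq2m^2$, and \eqref{eq:claim} holds.

\textbf{Case 2: $a\wedge b\wedge p\neq0$.} The substitution
\[(a,b)\mapsto(a\cos\vartheta+b\sin\vartheta,\ b\cos\vartheta-a\sin\vartheta)\]
preserves $Q$ and $|a|^2+|b|^2$, so we may assume $a\perp b$. Choose an orthonormal basis at $x_0$ with
\[a=\alpha e_1,\qquad b=\beta e_2,\qquad p=v_1e_1+v_2e_2+v_3e_3,\qquad\alpha,\beta,v_3>0.\]
Write $Q=G-2cF$, where $G=H(a,a)+H(b,b)$ and $F=|a\wedge b\wedge p|$. At $x_0$ we have $F=\alpha\beta v_3$ and $\alpha^2+\beta^2=1$. The Lagrange conditions for the minimizing pair are
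\begin{equation}\label{eq:lagrange}
Ha=c\beta(v_3e_1-v_1e_3)+ma,\qquad Hb=c\alpha(v_3e_2-v_2e_3)+mb.
\end{equation}
With $P=\alpha^2v_1^2+\beta^2v_2^2$, they give
\begin{equation}\label{eq:G}
G=2cF+m,\qquad|Ha|^2+|Hb|^2=c^2(|p|^2-P)+4cmF+m^2.
\end{equation}

Extend $a$ and $b$ to vector fields whose only nonzero first derivatives at $x_0$ are
\[\nabla_1a=-c\beta e_3,\qquad\nabla_3a=c\beta e_1,\qquad\nabla_2b=-c\alpha e_3,\qquad\nabla_3b=c\alpha e_2,\]
and choose their second derivatives so that $La=Lb=0$ at $x_0$. Now $G$, $F$ and $Q$ are smooth functions near $x_0$. We compute at $x_0$, using the abbreviation
\begin{equation}\label{eq:S}
S=\beta^2(v_{11}+v_{33})+\alpha^2(v_{22}+v_{33})=\lambda+|p|^2-G-\sum_{k\geq4}v_{kk}.
\end{equation}
The product rule, \eqref{eq:ricci} and \eqref{eq:L} give
\begin{equation}\label{eq:LG}
\begin{aligned}
\tfrac12LG&=\tfrac12(LH)(a,a)+\tfrac12(LH)(b,b)\\
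&\quad+2c\alpha\beta(v_{113}-v_{131}+v_{223}-v_{232})+c^2S\\
&=|Ha|^2+|Hb|^2+P-nG+\lambda+4cF+c^2S.
\end{aligned}
\end{equation}
Next let $\xi=a\wedge b\wedge p$, which equals $F\,e_1\wedge e_2\wedge e_3$ at $x_0$. Then
\[L\xi=-(n-1)\xi+2\sum_k\big(\nabla_ka\wedge\nabla_kb\wedge p+\nabla_ka\wedge b\wedge He_k+a\wedge\nabla_kb\wedge He_k\big).\]
The component of the sum along $e_1\wedge e_2\wedge e_3$ is $c^2F+cS$. For $k\geq4$, the derivative $\nabla_k\xi=a\wedge b\wedge He_k$ has component $\alpha\beta v_{kk}$ along $e_1\wedge e_2\wedge e_k$, which is orthogonal to $\xi$. Since $F\,LF=\ip{L\xi}{\xi}+|\nabla\xi|^2-|\nabla F|^2$, we obtain
\begin{equation}\label{eq:LF}
LF\geq(2c^2-n+1)F+2cS+\frac{\alpha^2\beta^2}{F}\sum_{k\geq4}v_{kk}^2.
\end{equation}
Subtract $c$ times \eqref{eq:LF} from \eqref{eq:LG}, and insert \eqref{eq:G} and \eqref{eq:S}. The result is
\begin{equation}\label{eq:LQ}
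\begin{aligned}
\tfrac12LQ\leq{}&m(4cF+m+c^2-n)-(c^2-1)(\lambda+P)\\
&-c\sum_{k\geq4}\Big(F-cv_{kk}+\frac{\alpha^2\beta^2}{F}v_{kk}^2\Big).
\end{aligned}
\end{equation}

The last sum is empty if $n=3$. If $n\geq4$, then $c=1$, and its $k$th term is
\[F^{-1}(\alpha^2v_{kk}-F)(\beta^2v_{kk}-F).\]
Both factors are nonnegative. Indeed, replacing $a$ by $\alpha e_k$ does not decrease $F$, so minimality and \eqref{eq:lagrange} give $\alpha^2v_{kk}\geq H(a,a)\geq F$. The same argument applies to $b$. As $2F\leq|p|$, we conclude from \eqref{eq:LQ} that
\[LQ\leq(4c|p|+2m+2c^2)\,m.\]
The function $N=|a|^2+|b|^2$ satisfies $N=1$, $|\nabla N|=4c\alpha\beta\leq2c$ and $LN=4c^2$ at $x_0$. Since $Q-\psi N$ is nonnegative and vanishes at $x_0$,
\[L\psi\leq LQ-2\ip{\nabla\psi}{\nabla N}-4c^2m.\]
This proves \eqref{eq:claim}.

\textbf{Conclusion.} We finish with Hopf's barrier argument, which needs no smoothness of $m$; compare Calabi \cite{Cal}. Suppose that $m$ has a zero but $m\not\equiv0$. Near a boundary point of the zero set in $\Omega$, choose $z$ at distance $2\delta>0$ from that set, with $\bar B_{3\delta}(z)\subset\Omega$. Let $r$ be the distance from $z$, and put $\psi=\varepsilon e^{-Mr}$ on $A=\{\delta\leq r\leq3\delta\}$. Take $M$ so large that
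\[L\psi/\psi=M^2-M\,Lr>2m+4c|p|+4cM\qquad\text{on }A,\]
and then $\varepsilon>0$ so small that $\psi<m$ on $\{r=\delta\}$. At a zero of $m$ on $\{r=2\delta\}$, the value of $m-\psi$ is negative and smaller than all its values on $\partial A$. So $m-\psi$ has a negative minimum inside $A$. There $m<\psi$ and $|\nabla\psi|=M\psi$, so \eqref{eq:claim} contradicts the choice of $M$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:n}}

Let $\theta=0$ if $n\geq4$, and let $\theta\in[0,1)$ be arbitrary if $n=3$. Take $s$ from Proposition \ref{prop:def}. Proposition \ref{prop:n} gives $m_s>0$ in $\Omega_s$, and hence $s=1$. By Lemma \ref{lem:meaning}, $\nabla^2v>0$ in $\Omega$, and on every $\Sigma_t$,
\[\kappa_1\kappa_2>\Big(\min_{\partial\Omega}\kappa_1\kappa_2\Big)^\theta\geq1.\]
In particular $\kappa_i\geq\kappa_2>1$ for $i\geq2$, so $K>1$. For $n=3$, letting $\theta\to1$ gives $K\geq\min_{\partial\Omega}(\kappa_1\kappa_2)$. \qed

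\section*{AI use disclosure}

This paper, including its proofs, was written by an AI model.

\end{document}
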